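\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[The modular Gelfand--Kirillov conjecture]{The Gelfand--Kirillov
conjecture for infinitesimal Hecke algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quotient division algebras of infinitesimal Hecke algebras
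in odd characteristic $p$. For the algebras $H_z$ of $\mf{sl}_2$ with
$\deg z<p-1$, this division algebra is a Weyl skew field. The same is
true for the undeformed algebra $U(\g\ltimes V)$ of any reductive group,
if $V$ is large and $p$ is prime to the order of the Weyl group. Thus
there are counterexamples to the Gelfand--Kirillov conjecture which
satisfy it modulo every odd prime. In higher rank we prove that the
division algebra of every orthogonal or symplectic finite $W$-algebra is
generated over its center by Weyl pairs.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $\g$ be the Lie algebra of a reductive group $G$, and $V$ a
$G$-module. Etingof, Gan and Ginzburg \cite{EGG} defined infinitesimal
Hecke algebras to be the PBW deformations of $U(\g\ltimes V)$ in which
commutators of elements of $V$ take values in $U\g$. For $\mf{sl}_2$ and
$V=k^2$ one obtains algebras $H_z$, where $z$ is a polynomial in the
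Casimir element. Their centers were computed by Tikaradze and Khare
\cite{TK} in characteristic zero, and by Tikaradze \cite{Ti} in
characteristic $p$. Later, Losev and Tsymbaliuk \cite{LT,Ts} identified
the universal infinitesimal Hecke algebras of the classical groups with
the finite $W$-algebras of nilpotent elements of hook type.

Once the center is known, one wants to know what the algebra looks like
over it. The model answer is due to Gelfand and Kirillov \cite{GK}. By
{\it $m$ Weyl pairs} we mean elements $x_i,y_i$ $(1\le i\le m)$ with
\[ [y_i,x_j]=\delta_{ij},\qquad [x_i,x_j]=[y_i,y_j]=0. \]
The {\it Weyl skew field} $D_{m,s}$ is the quotient division algebra of
the algebra freely generated by $m$ Weyl pairs and $s$ central variables.
A Noetherian domain $A$ {\it satisfies the Gelfand--Kirillov conjecture}
if $\Frac A\cong D_{m,s}$ for some $m,s$.

In characteristic zero this holds in type $A$, both for enveloping
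algebras \cite{GK} and for $W$-algebras \cite{FMO}. Elsewhere it often
fails. The first counterexamples, found by Alev, Ooms and Van den Bergh
\cite{AOV}, are undeformed infinitesimal Hecke algebras. Premet \cite{P2}
and Gavrish \cite{Ga} then disposed of all simple Lie algebras outside
type $A$. By \cite{Ga}, their division algebras are not even generated by
Weyl pairs over the center. See also \cite{Pe} for $W$-algebras.

The conjecture makes sense in characteristic $p$, and Premet's argument
passes through this modular version. Bois \cite{Bo} proved it for
$\mf{gl}_n$, and for $\mf{sl}_n$ with $p\nmid n$. Tange \cite{Ta} showed
that the center of $\Frac U\g$ is a rational field for reductive $\g$,
under mild assumptions.

\subsection{Results}
Throughout, $k$ is algebraically closed of characteristic $p>2$.

\begin{itemize}
\item If $\deg z<p-1$, then $\Frac H_z\cong D_{2,1}$ (Theorem \ref{T1}).

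\item If $p$ does not divide the order of the Weyl group, then
$U(\g\ltimes V)$ satisfies the conjecture for all sufficiently large $V$.
It does so after adjoining central variables whenever $\g$ acts
generically freely on $V^*$ (Theorem \ref{T2}). In particular, the
conjecture can hold modulo all odd primes and still fail in
characteristic zero (Corollary \ref{C1}).

\item If $\g$ is orthogonal or symplectic and $e\in\g$ is nilpotent, then
the division algebra of the $W$-algebra $U(\g,e)$ is generated over its
center by Weyl pairs (Theorem \ref{T3}). For large $p$ this covers the
universal infinitesimal Hecke algebras of $\mf{sp}_{2n}$ and $\mf{so}_n$.
\end{itemize}

The third result falls short of the conjecture, since the $p$-th powers
of our Weyl pairs need not be part of a free set of generators of the
center. We do not settle the full conjecture for the deformed algebras of
higher rank, and we say nothing about $W$-algebras of exceptional type.

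Several of our tools are borrowed. The proof of Theorem \ref{T2} combines
the no-name method, the Lang map, and the reduction of torsors to finite
subgroups from \cite{CGR}. Frobenius is used in a related way in
\cite{Ta}. The proof of Theorem \ref{T3} uses the Azumaya property of
differential operators \cite{BMR}, together with coordinates of
Gelfand--Tsetlin type as in \cite{KW}. For classical Slodowy slices,
compare \cite{LWW}.

\section{The infinitesimal Hecke algebra of $\mf{sl}_2$}

Let $e,f,h$ be the standard basis of $\mf{sl}_2$, let
$\Delta=h^2+4ef-2h$, and let $z\in k[\Delta]$. The algebra $H_z$ is
generated by $U\mf{sl}_2$ and $x,y$, with relations
\begin{gather*}
[h,x]=x,\quad [h,y]=-y,\quad [e,y]=x,\quad [f,x]=y,\\
[e,x]=[f,y]=0,\qquad [x,y]=z.
\end{gather*}

\begin{theorem}\label{T1}
If $\deg z<p-1$, then $\Frac H_z\cong D_{2,1}$.
\end{theorem}

Write $D=\Frac H_z$. We use two facts from \cite{TK,Ti}. The first is the
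PBW property. Give $e,f,h$ degree $1$, and give $x,y$ a positive degree
$M>\deg z$. Then the associated graded algebra is a polynomial ring in
five variables. So the degree extends to $D$, and
\begin{equation}\label{Edeg}
\deg(aba^{-1}-b)<\deg b\qquad\text{for all nonzero } a,b\in D.
\end{equation}
The second fact concerns $\tau=ey^2+hxy-fx^2-\frac12hz$. There is
$q_z\in k[\Delta]$ such that $t_z=\tau-q_z$ is central. The construction
of $q_z$ in \cite{TK} is linear in $z$, and divides only by $2$ and by
integers up to $\deg z+1$. It therefore applies under our hypothesis.

\subsection{A second Weyl pair}

Put
\[ x_1=[\Delta,x]+x=(2h-2)x+4ey,\qquad r=x_1x^{-1},\qquad
b=4\Delta+4-r^2, \]
and $c=4(r+2)z-16\tau$. The elements $r,b,c$ commute with $e$ and $h$.

\begin{lemma}\label{Lrel}
The elements $b,c$ are nonzero, and
\begin{gather*}
[b,r]=4b,\qquad bx^2=ce,\\
x\Delta x^{-1}=\Delta-r+1,\qquad xrx^{-1}=r-2+4zc^{-1}b.
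\end{gather*}
\end{lemma}

\begin{proof}
We have $[\Delta,x]=(r-1)x$, which is the third formula. Using
$[\Delta,y]=(-2h-3)y+4fx$, we get
\[ [\Delta,x_1]=(2h-2)[\Delta,x]+4e[\Delta,y]=(4\Delta+4)x-x_1. \]
Substituting $x_1=rx$ gives $[\Delta,r]=b$, and hence $[b,r]=4b$.

Next, direct expansion gives
\begin{align*}
xx_1&=(2h-4)x^2+4exy=(r-2)x^2+4ez,\\
x_1^2&=16e\tau+(4\Delta-4h+8)x^2-8exy.
\end{align*}
Since $x_1^2=r\,xx_1$, it follows that
\[ (r+2)\bigl((r-2)x^2+4ez\bigr)=x_1^2+2xx_1=16e\tau+4\Delta x^2. \]
This is the relation $bx^2=ce$. Now $\tau$ has degree $2M+1$, and
$(r+2)z$ has smaller degree. So $c\ne0$, and then $b\neq 0$. Finally,
$xrx^{-1}=xx_1x^{-2}$ and $ex^{-2}=c^{-1}b$, which gives the last
formula.
\end{proof}

\subsection{An inner automorphism}

Let $D'\subset D$ be the division subalgebra generated by $r,b,t_z$. It
contains $\Delta,\tau,c$, and it commutes with $e$ and $h$. The next
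statement is where the characteristic matters.

\begin{prop}\label{Pinner}
There is a nonzero $a\in D'$ such that $\xi=a^{-1}x$ commutes with $D'$.
\end{prop}

\begin{proof}
By Lemma \ref{Lrel}, conjugation by $x$ restricts to an endomorphism
$\alpha$ of $D'$. Since $x^2=b^{-1}ce$, its square is conjugation by
$b^{-1}c\in D'$. So $\alpha$ is an automorphism, and $\alpha^2$ is the
identity on the center of $D'$.

Let $w$ be central in $D'$, and put $v=\alpha(w)-w$. Then
$\alpha(v)-v=-2v$. As $p\neq2$, \eqref{Edeg} forces $v=0$. Thus $\alpha$
fixes the center.

Finally, $D'$ is finite-dimensional over its center, because $t_z$, $b^p$
and $r^p-r$ are central in it. By the Skolem--Noether theorem, $\alpha$
is conjugation by some $a\in D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $[h,\xi]=\xi$, and both $h$ and $\xi$ commute with $D'$. Hence
\[ (\xi,\ \xi^{-1}h),\qquad (b,\ -\tfrac14b^{-1}r) \]
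are two Weyl pairs. The division algebra generated by them and $t_z$
contains $D'$, $h$, $x=a\xi$ and $e=c^{-1}bx^2$. It contains $y$ because
$rx=(2h-2)x+4ey$, and it contains $f$ because it contains $\Delta$. So it
is all of $D$.

Let $C$ be the central subfield generated by $t_z$ and the $p$-th powers
of the four elements above. The $C$-algebra generated by the Weyl pairs
is a finite-dimensional domain, so it equals $D$. Since $H_z$ has
Gelfand--Kirillov dimension $5$, the five generators of $C$ are
algebraically independent. Therefore $D$ is a quotient of the simple
algebra $D_{2,1}$.
\end{proof}

\section{Undeformed algebras}

Let $G$ be a connected reductive group of dimension $d$, with Weyl group
$W$. We call a $G$-module {\it generically free} if it has a dense
invariant open subset which is a $G$-torsor over some variety. Such
modules always exist.

\begin{theorem}\label{T2}
Suppose $p\nmid|W|$, and let $V$ be a finite-dimensional $G$-module.
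\begin{enumerate}
\item If $V^*=Y_0\oplus Y_1$ with $Y_0$ generically free and
$\dim Y_1\ge d$, then $\Frac U(\g\ltimes V)\cong D_{d,\,\dim V-d}$.
\item If some point of $V^*$ has zero stabilizer in $\g$, then
$U(\g\ltimes V)[t_1,\dots,t_s]$ satisfies the Gelfand--Kirillov
conjecture for some $s$.
\end{enumerate}
\end{theorem}

For an irreducible $G$-variety $Y$, put $D(Y)=\Frac(k(Y)\rtimes U\g)$.
Then $\Frac U(\g\ltimes V)=D(V^*)$. Write $Y\sim Y'$ if there is a
$k$-isomorphism $k(Y)\cong k(Y')$ commuting with the action of $\g$ by
derivations. This implies $D(Y)\cong D(Y')$. In characteristic $p$ it is
much weaker than $G$-equivariant birational equivalence. Below, $G$ acts
trivially on $\mathbb A^m$.

\begin{lemma}\label{Lnoname}
If some point of $Y$ has zero stabilizer in $\g$, and $Y'$ is a
$G$-module of dimension $m$, then $Y\times Y'\sim Y\times\mathbb A^m$.
\end{lemma}

\begin{proof}
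Let $L=k(Y)$. By hypothesis, $L\otimes\g$ embeds in the derivations of
$L$, as a subspace closed under brackets and $p$-th powers. It acts on
$L\otimes Y'^*$ by a flat connection. The $p$-curvature vanishes, since
$L\otimes Y'^*$ is a restricted $\g$-module. By Jacobson--Cartier descent
\cite[\S9.3]{GS}, $L\otimes Y'^*$ has an $L$-basis of $\g$-invariants.
These elements freely generate $k(Y\times Y')$ over $L$.
\end{proof}

\begin{lemma}\label{Llang}
If $p\nmid|W|$ and $Y_0$ is generically free, then there is a rational
map $\varphi:Y_0\dashrightarrow G$ which commutes with $\g$, where $G$
acts on itself by left translations.
\end{lemma}

\begin{proof}
We first recall why every $G$-torsor over a field containing $k$ reduces
to a fixed finite subgroup $S$, as in \cite{CGR}. Fix a split
$\mathbb F_p$-form of $G$, with split maximal torus $T$ and normalizer
$N$, and put $m=|W|$.

A torsor reduces to $N$, since its automorphism group has a maximal
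torus. Tits' lifts of the simple reflections give
$N/T[2]=(T/T[2])\rtimes W$. The obstruction to reducing an
$N/T[2]$-torsor to $W$ is a torsor under a twisted form of $T/T[2]$. This
form is split by an extension of degree dividing $m$, so the obstruction
is killed by $m$. It therefore vanishes on passing to $N/T[2m]$.

So we may take for $S$ the preimage in $N$ of $W\subset N/T[2m]$. As
$p\nmid 2m$, this is a reduced finite subgroup of $G(\mathbb F_q)$ for
some $q$.

Applied to the generic fiber of $Y_0$, this gives a $G$-equivariant
rational map $Y_0\dashrightarrow G/S$. Compose it with the Lang map
$gS\mapsto g\,\mathrm{Fr}_q(g)^{-1}$. The latter commutes with $\g$,
because $\mathrm{Fr}_q$ has zero differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The group $G$ acts on $Y_0\times G$ in three ways: on the first factor,
diagonally, and on the second factor. The birational map
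$(y,g)\mapsto(y,\varphi(y)g)$ takes the first action of $\g$ to the
second. The map $(y,g)\mapsto(g^{-1}y,g)$ takes the second action to the
third. Since the variety $G$ is rational, we get
\[ Y_0\times\mathbb A^d\sim G\times\mathbb A^{\dim Y_0}. \]
In case (1), Lemma \ref{Lnoname} now gives
$V^*\sim G\times\mathbb A^{\dim V-d}$.

The algebra $k(G)\rtimes U\g$ is the ring of crystalline differential
operators of the field $k(G)\cong k(x_1,\dots,x_d)$. Hence
$D(G\times \mathbb A^s)\cong D_{d,s}$, which proves (1).

For (2), choose any $Y_0,Y_1$ as in (1). By Lemma \ref{Lnoname},
$V^*\times\mathbb A^s\sim Y_0\oplus(Y_1\oplus V^*)$ for
$s=\dim Y_0+\dim Y_1$. Now apply (1).
\end{proof}

By \cite{AOV}, in characteristic zero the conjecture fails for
$\g\ltimes V$ whenever $G$ is semisimple, not special, and has trivial
generic stabilizer in $V^*$. The group $PGL_2$ is not special, and two
copies of its adjoint module form a generically free module. So we have

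\begin{cor}\label{C1}
The semidirect product of $\mf{sl}_2$ with three copies of its adjoint
module satisfies the Gelfand--Kirillov conjecture in every odd
characteristic, but not in characteristic zero. \qed
\end{cor}

\section{Higher rank and finite $W$-algebras}

Let $E$ be an $n$-dimensional space with a nondegenerate form satisfying
$\la b,a\ra=\epsilon\la a,b\ra$. Let $G=SO(E)$ with $n\ge3$ if
$\epsilon=1$, and $G=Sp(E)$ if $\epsilon=-1$. For a nilpotent $e\in\g$,
let $U(\g,e)$ be the modular finite $W$-algebra of \cite{GT}, and put
\[ N_e=\tfrac12\bigl(\dim\g^e-\lfloor n/2\rfloor\bigr). \]

\begin{theorem}\label{T3}
The division algebra $\Frac U(\g,e)$ is generated over its center by
$N_e$ Weyl pairs. Thus it is a tensor product of $N_e$ cyclic algebras of
degree $p$.
\end{theorem}

For a field $F\supset k$ and $a,b\in F$, let $(a,b)$ be the $F$-algebra
generated by a Weyl pair $x,y$ with $y^p=a$ and $x^p=b$. It is central
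simple of degree $p$. There is an additive map
\[ \Omega^1_F\to\Br(F),\qquad \omega\mapsto[\omega], \]
which sends $a\,db$ to the class of $(a,b)$, kills exact forms, and is
compatible with field extensions \cite[\S9.2]{GS}. Our task is to
represent the class of $\Frac U(\g,e)$ by a form with only $N_e$ terms.

Here is the form that we will use. Suppose $X\in\g(F)$ has a separable
characteristic polynomial. Choose eigenvectors $v_\chi$ over the
separable closure $F^s$, one for each eigenvalue $\chi$, compatibly with
the Galois action. Set
\[ \theta(X)=\sum_\chi\chi\,\{v_{-\chi},v_\chi\}\in\Omega^1_F,
\qquad\text{where}\quad
\{a,b\}=\frac{\la a,db\ra-\la da,b\ra}{\la a,b\ra}. \]
This depends on the eigenvectors, since for scalars $s,t$ we have
\begin{equation}\label{Escale}
\{sa,tb\}=\{a,b\}+\dlog(t/s).
\end{equation}

\subsection{A chain of polynomials}

Let $\lambda_1\ge\dots\ge\lambda_\ell$ be the sizes of the Jordan blocks
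of $e$, and let $w_j$ generate the $j$-th block. We use the usual normal
form \cite{Ja}. The blocks with $(-1)^{\lambda_j-1}=\epsilon$ are
nondegenerate. The others form {\it pairs} $(j,j+1)$ of isotropic blocks
dual to each other. Distinct nondegenerate blocks and pairs are mutually
orthogonal. There is a cocharacter $\gamma$ of $G$ for which $e^iw_j$ has
weight $2i+1-\lambda_j$. Call $j\in\{0,\dots,\ell\}$ a {\it break} unless
it is the first member of a pair.

Grade $\g$ by $\gamma$, and put $\mathcal A=e+\g_{\le0}$ and
$R=k[\mathcal A]$. Let $u$ be a variable. The action
\begin{equation}\label{Eact}
c\cdot(u,X)=\bigl(c^2u,\ c^2\gamma(c)^{-1}X\gamma(c)\bigr)
\end{equation}
grades $R[u]$. Here $u$ has degree $2$, and the coordinates on
$\mathcal A$ have degree at least $2$.

Let $X\in\mathcal A(F)$. For functions of $u$ write $\bar a(u)=a(-u)$.
Define a sesquilinear form on $E\otimes F(u)$ by
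\[ P(a,b)=\la\bar a,(u-X)b\ra,\qquad\text{so that}\quad
\overline{P(b,a)}=-\epsilon P(a,b). \]
Let $E_j=\{w_1,\dots,w_j\}^\perp$, and let $Q_j(u)$ be the determinant of
$P$ in a fixed basis of $E_j$. Then $\bar Q_j=(-\epsilon)^{n-j}Q_j$, and
$Q_0$ is a multiple of the characteristic polynomial of $X$.

By Jacobi's identity for minors, $Q_j/Q_0$ is a nonzero constant times
\[ \det\bigl(\la w_a,(u-X)^{-1}w_b\ra\bigr)_{a,b\le j}. \]
The $(a,b)$ entry is homogeneous of degree $-\lambda_a-\lambda_b$. So
$Q_j\in R[u]$ is homogeneous of degree $2s_j$, where
$s_j=\sum_{i>j}\lambda_i$. The coefficient of $u^{s_j}$ is a constant.
Setting $X=e$ shows that it is nonzero exactly when $j$ is a break.

\begin{defin}
The element $X$ is {\it good} if every $Q_j$ is separable, consecutive
$Q_j$ are coprime, and $\deg_u Q_j=s_j-1$ whenever $j$ is not a break.
\end{defin}

\begin{lemma}\label{Lgood}
The good elements form a dense open subset of $\mathcal A$.
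\end{lemma}

\begin{proof}
The degree conditions are open, and the others are open once the degrees
are fixed. So we may check that the conditions hold generically one at a
time. If $i$ is a break and $X=X'\oplus X''$, where $X'$ acts on the
first $i$ blocks, then $Q_{i+j}(X)$ is a nonzero multiple of $Q_j(X'')$.
Hence it suffices to treat the conditions arising from the first block or
the first pair.

Since $[\g,e]+\g_{\le0}=\g$, the set $G\cdot\mathcal A$ is dense in $\g$.
So $Q_0$ is generically separable, and the same follows for $Q_i$ at
every break $i$.

For $w,v\in E$, let $w\wedge v\in\g$ be the map
$a\mapsto\la w,a\ra v-\epsilon\la v,a\ra w$. Let $j=1$, or let $j=2$ when
$(1,2)$ is a pair. Then $w_j$ has the lowest weight in $E$, so
$w_j\wedge v\in\g_{\le0}$ for all $v$.

Suppose $Q_j$ is separable. At a root $\nu$ of $Q_j$, the right kernel of
the form $\la\,\cdot\,,(\nu-X)\,\cdot\,\ra$ on $E_j$ is spanned by one
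vector $r_\nu$. For $a\in E_{j-1}\setminus E_j$, the number
$Q_{j-1}(\nu)$ is a nonzero multiple of
\[ \la a,(\nu-X)r_\nu\ra\,\la r_{-\nu},(\nu-X)a\ra . \]
Adding $w_j\wedge v$ to $X$ does not change the form on $E_j$. It changes
these two factors by nonzero multiples of $\la v,r_{\pm\nu}\ra$. So
$Q_{j-1}$ and $Q_j$ become coprime for general $v$.

It remains to consider $Q_1$ when $(1,2)$ is a pair. Take
$X=X'\oplus X''$, where $X'=e+w_2\wedge\psi(e)w_2$ on the first two
blocks, and $\psi$ is a polynomial of degree less than $\lambda_1$. The
added term maps into the second block and kills it. Hence
$\la w_1,(u-X)^{-1}w_1\ra$ is linear in $\psi$, and up to a nonzero
constant
\[ Q_1(X)=\bigl(\psi(u)-\epsilon\psi(-u)\bigr)\,Q_0(X''). \]
For general $\psi$ and $X''$ this has degree $s_1-1$. It is separable
unless both factors are odd. In that case it is a separable polynomial in
$u^2$, and we only need $Q_1(0)\ne0$ at a general point of $\mathcal A$.
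This holds because $Q_2$ is then odd, and is generically coprime to
$Q_1$.
\end{proof}

\subsection{A residue computation}

\begin{prop}\label{Pres}
If $X\in\mathcal A(F)$ is good, then for a suitable choice of
eigenvectors,
\[ \theta(X)=dc+\sum_{i=1}^{N_e}a_i\,db_i\qquad
\text{with } a_i,b_i,c\in F. \]
\end{prop}

\begin{proof}
Write $E_j(u)=E_j\otimes F(u)$, let $du=0$, and let
$\partial=\partial/\partial u$. For $1\le j\le\ell$, let
$v_j\in E_{j-1}(u)$ be the unique vector with $\la w_j,v_j\ra=1$ which is
$P$-orthogonal to $E_j$. Then $m_j=P(v_j,v_j)$ is a constant multiple of
$Q_{j-1}/Q_j$. Put
\[ B(a,b)=\la\bar a,db\ra-\la d\bar a,b\ra,\qquad
\sigma_j=u\,B(v_j,v_j)/m_j . \]
This is a rational function of $u$ with values in $\Omega^1_F$, so its
residues add up to zero.\medskip

(1) {\it The finite residues.} Differentiating the orthogonality
relations with respect to $u$, we get for all $a\in E_j(u)$
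\begin{equation}\label{Ediff}
\la a,v_j\ra=-\la a,(u-X)\partial v_j\ra,\qquad
\la\bar v_j,a\ra=-\la\partial\bar v_j,(u-X)a\ra.
\end{equation}
Both $\partial v_j$ and $\partial\bar v_j$ lie in $E_j(u)$. Therefore
\[ \partial m_j=\la\bar v_j,v_j\ra,\qquad
\la\bar v_j,\partial v_j\ra=\la\partial\bar v_j,v_j\ra. \]
By the second identity, $\sigma_j$ does not change if $d$ is replaced by
$d+d\nu\cdot\partial$, for any $\nu\in F^s$. This derivation kills
$u-\nu$. So near $\nu$, we may simply apply $d$ to the coefficients of
the Laurent expansions in $u-\nu$.

At a root $\chi$ of $Q_{j-1}$, the vectors $v_j,\bar v_j$ are regular and
$m_j$ has a simple zero. These roots together contribute
\[ \Theta_{j-1}=\sum_{Q_{j-1}(\chi)=0}\chi\,\{v_j(-\chi),v_j(\chi)\}. \]
Moreover, $v_j(\chi)$ spans the right kernel of
$\la\,\cdot\,,(\chi-X)\,\cdot\,\ra$ on $E_{j-1}$. Thus
$\Theta_0=\theta(X)$ for the eigenvectors $v_1(\chi)$. Since $Q_\ell$ is
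constant, we set $\Theta_\ell=0$.

At a root $\nu$ of $Q_j$, write $v_j=r_\nu/(u-\nu)+\cdots$. Then
$\bar v_j=-r_{-\nu}/(u-\nu)+\cdots$. The function $m_j$ has a simple
pole, and the formula for $\partial m_j$ shows that its residue is
$\la r_{-\nu},r_\nu\ra$. So this number is nonzero, and
\[ \Res_\nu\sigma_j=-\nu\,\{r_{-\nu},r_\nu\}. \]
The vector $r_\nu$ lies in the right kernel of
$\la\,\cdot\,,(\nu-X)\,\cdot\,\ra$ on $E_j$. Hence
$r_\nu=c_\nu v_{j+1}(\nu)$ for a nonzero scalar $c_\nu$. Put
$t_{j,\nu}=c_\nu/c_{-\nu}$. By \eqref{Escale}, the roots of $Q_j$
contribute $-\Theta_j-\sum_\nu\nu\dlog t_{j,\nu}$. Summing over $j$, we
obtain
\begin{equation}\label{Emain}
\theta(X)=\sum_{j=1}^{\ell}\ \sum_{Q_j(\nu)=0}\nu\dlog t_{j,\nu}
\ -\ \sum_{j=1}^{\ell}\Res_\infty\sigma_j.
\end{equation}

Let $L\subset F^s$ be the field generated over $k$ by all the
$t_{j,\nu}$. Since $t_{j,-\nu}=t_{j,\nu}^{-1}$, its transcendence degree
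is at most
\[ N'=\sum_{j=1}^{\ell}\lfloor\tfrac12\deg_u Q_j\rfloor. \]
The Galois group permutes the generators of $L$, so $L$ is a finite
Galois extension of $L\cap F$. As $k$ is perfect, $\Omega^1_L$ is spanned
by the differentials of $N'$ elements $b_i\in L\cap F$. The double sum in
\eqref{Emain} is Galois invariant. It is therefore an $F$-linear
combination of these $db_i$.\medskip

(2) {\it The residues at infinity.} Suppose first that the $j$-th block
is nondegenerate. Then $Q_{j-1}$ and $Q_j$ have constant leading
coefficients. So for the universal element $X\in\mathcal A(R)$, the
expansions of $v_j$ and $m_j^{-1}$ at infinity have coefficients in $R$.
The cocharacter $\gamma$ preserves the form and each $E_j$, so
$B(v_j,v_j)/m_j$ has degree $-2$ for \eqref{Eact}. Thus
$\Res_\infty\sigma_j$ is an element of $\Omega^1_R$ of degree $2$. All
coordinates have degree at least $2$, so it is the differential of a
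linear function.

Now let $(j,j+1)$ be a pair of blocks of size $\lambda$. Put $b=v_{j+1}$.
Let $a\in E_{j-1}(u)$ be $P$-orthogonal to $E_{j+1}$, with
$\la w_j,a\ra=1$ and $\la w_{j+1},a\ra=0$. Write $P_{ab}=P(a,b)$ and so
on, and put
\[ \delta=P_{aa}P_{bb}-P_{ab}P_{ba},\qquad x=P_{ba}/P_{bb},\qquad
y=\bar x=P_{ab}/P_{bb}. \]
Then $v_j=a-xb$, $m_j=\delta/P_{bb}$ and $m_{j+1}=P_{bb}$. Since
$\partial a,\partial b\in E_{j+1}(u)$, equation \eqref{Ediff} gives
\[ \la\bar b,v_j\ra=P_{bb}\,\partial x,\qquad
\la\bar v_j,b\ra=P_{bb}\,\partial y. \]
Expanding $B(v_j,v_j)$, we find
\begin{align*}
\sigma_j+\sigma_{j+1}
={}&\frac u\delta\bigl(P_{bb}B_{aa}-P_{ba}B_{ab}-P_{ab}B_{ba}
+P_{aa}B_{bb}\bigr)\\
&+\frac{uP_{bb}^2}{\delta}\,(\partial x\,dy-\partial y\,dx).
\end{align*}
Both $j-1$ and $j+1$ are breaks, and $\delta$ is a constant multiple of
$Q_{j-1}/Q_{j+1}$. So $a$, $b$ and $\delta^{-1}$ expand with coefficients
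in $R$. As before, the residue of the first line is exact.

The four entries $P_{aa},\dots,P_{bb}$ are homogeneous of degree
$2\lambda$. Since $X$ is good, $P_{bb}=\phi u^{\lambda-1}+\cdots$ with
$\phi\in F^\times$. Hence $P_{ba}=\kappa_1u^\lambda+\cdots$ and
$P_{ab}=\kappa_2u^\lambda+\cdots$ with $\kappa_1,\kappa_2\in k^\times$.
So
\[ x=\frac{\kappa_1}{\phi}u+x_0+\cdots,\quad
y=\frac{\kappa_2}{\phi}u+y_0+\cdots,\quad
\frac{uP_{bb}^2}{\delta}=-\frac{\phi^2}{\kappa_1\kappa_2}u^{-1}+\cdots. \]
In $\partial x\,dy-\partial y\,dx$ the terms linear in $u$ cancel, and
the constant term is $(\kappa_1dy_0-\kappa_2dx_0)/\phi$. The coefficient
of $u^{-1}$ in the second line is thus
$\phi\,d(x_0/\kappa_1-y_0/\kappa_2)$. So modulo exact forms, each pair
contributes a single term.\medskip

(3) {\it The count.} Let $q$ be the number of pairs. We have written
$\theta(X)$, modulo exact forms, with $N'+q$ terms. Put
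$\Lambda=\sum_i(i-1)\lambda_i$, so that
$\sum_{j\ge1}\deg_uQ_j=\Lambda-q$. We use the formulas for $\dim\g^e$ in
\cite{Ja}.

If $\epsilon=-1$, all the $Q_j$ are even, so $N'+q=(\Lambda+q)/2$. On the
other hand, $\dim\g^e=\Lambda+n/2+q$.

If $\epsilon=1$, then $n\equiv\ell \pmod 2$, and exactly
$\lfloor\ell/2\rfloor$ of $Q_1,\dots,Q_\ell$ are odd. So
$N'+q=(\Lambda+q-\lfloor\ell/2\rfloor)/2$. On the other hand,
$\dim\g^e=\Lambda+(n-\ell)/2+q$.

In both cases $N'+q=N_e$.
\end{proof}

\subsection{The Brauer class}

Let $Z_p\subset Z$ be the $p$-center and the center of $U\g$. We identify
$\spec Z_p$ with $\g$ using the trace form and an $\mathbb F_p$-structure,
and we suppress Frobenius twists. For $X\in\g(F)$, put
$U_X=U\g\otimes_{Z_p}F$. Let $\rho=\lfloor n/2\rfloor$ and
$N=(\dim\g-\rho)/2$. Let $\mathcal S_e=e+\mf v\subset\mathcal A$, where
$\mf v$ is a graded complement to $[\g,e]$ in $\g$. We need three known
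results.

\begin{enumerate}
\item[(a)] The algebra $Z$ is the tensor product of $Z_p$ and $(U\g)^G$
over $Z_p^G$, and it is free of rank $p^\rho$ over $Z_p$. Over the
regular semisimple locus, $Z$ is \'etale over $Z_p$, and $U\g$ is an
Azumaya algebra of degree $p^N$ over $Z$ \cite{MR,BG}.

\item[(b)] The algebra $U(\g,e)$ is a domain. It is free of rank
$p^{\dim\g^e}$ over a central subalgebra $k[\mathcal S_e]$, and its fiber
at $X\in\mathcal S_e(F)$ is Morita equivalent to $U_X$ over $F$
\cite{P1,GT}. (The references take $F$ algebraically closed. The
equivalence is given by the fiber of the Gelfand--Graev bimodule, which
commutes with field extensions, so it holds for all $F$.)

\item[(c)] If $e$ is regular, then $\mathcal S_e$ maps isomorphically
onto $\spec k[\g]^G$ \cite{Ri}.
\end{enumerate}

By (a), an $F$-point of $\spec Z$ is a compatible pair $(X,\mu)$, where
$\mu$ is a character of $(U\g)^G$. If $X$ is regular semisimple, let
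$U_{X,\mu}$ be the fiber of $U\g$ at this point, and let
$\beta(X,\mu)\in\Br(F)$ be its class.

\begin{lemma}\label{Lcov}
There is a fixed sign $\eta$ such that for all $g\in G(F)$,
\[ \beta(gXg^{-1},\mu)=\beta(X,\mu)+\eta\,[\tr(Xg^{-1}dg)]. \]
\end{lemma}

\begin{proof}
The crystalline differential operators on $G$ form an Azumaya algebra of
degree $p^{2N+\rho}$ on $T^*G=G\times\g$ \cite{BMR}. Let $\mathcal D$ be
its fiber at $(g,X)$. The translates of the big cell cover $G$, and on
each of them this algebra is a localized Weyl algebra. So the class of
$\mathcal D$ is that of the canonical one-form, namely
$[\tr(Xg^{-1}dg)]$.

The left and right invariant vector fields give commuting homomorphisms
from $U_X$ and $U_{gXg^{-1}}^{op}$ to $\mathcal D$. They agree on
$(U\g)^G$. The character $\mu$ determines an idempotent of the \'etale
algebra $Z\otimes_{Z_p}F$. If $\pi\in\mathcal D$ is its image, we get a
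homomorphism
\[ U_{X,\mu}\otimes U_{gXg^{-1},\mu}^{op}\to\pi\mathcal D\pi. \]
The rank of $\pi$ is locally constant as $(g,X,\mu)$ varies in an
irreducible variety, so it is constant. Over an algebraically closed
field, $p^\rho$ such orthogonal idempotents add up to $1$. Hence
$\pi\mathcal D\pi$ has degree $p^{2N}$, and the homomorphism is an
isomorphism.
\end{proof}

\begin{prop}\label{Pclass}
If $X$ has a separable characteristic polynomial, then
$2\beta(X,\mu)=\eta\,[\theta(X)]$, for every $\mu$ and every choice of
eigenvectors.
\end{prop}

\begin{proof}
Replacing $X,v_\chi$ by $gXg^{-1},gv_\chi$ adds $2\tr(Xg^{-1}dg)$ to
$\theta$. Rescaling each $v_\chi$ by $c_\chi$ adds
\[ \sum_\chi\chi\dlog(c_\chi/c_{-\chi})=\tr(Xt^{-1}dt), \]
where $t\in G(F)$ acts on $v_\chi$ by $c_\chi/c_{-\chi}$. Since $t$
commutes with $X$, this last form has trivial class by Lemma \ref{Lcov}.

So the difference $2\beta(X,\mu)-\eta[\theta(X)]$ is independent of the
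eigenvectors, and is invariant under $G(F)$. In the orthogonal case we
may also conjugate by a reflection defined over $\mathbb F_p$, since it
acts on $U\g$. This may change $\mu$, which does not matter. The
difference is killed by a power of $p$, so we are free to extend $F$ by a
degree prime to $p$.

Let $e_0$ be a regular nilpotent element. By (c), there is
$X_0\in\mathcal S_{e_0}(F)$ with the same characteristic polynomial $Q$
as $X$. Both elements make $E\otimes F$ a free module of rank one over
$F[u]/(Q)$. The two resulting forms on this module differ by an even unit
$a\in F[u]/(Q)$. The even square roots of $a$ form a finite \'etale
scheme whose degree is a power of $2$. So one of them is defined over an
extension of degree prime to $p$. It gives an isometry which conjugates
$X$ to $X_0$. We may therefore assume that $X=X_0$.

By (b), $U_{X_0}$ is Morita equivalent to an algebra of dimension
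$p^\rho$. Its center has the same dimension, so that algebra is
commutative, and $\beta(X_0,\mu)=0$.

The Jordan type of $e_0$ is $(n)$, or $(n-1,1)$ in the even orthogonal
case. In the latter case $Q_1$ is a multiple of $u$, while $Q_0$ is even
and separable. So $X_0$ is good in all cases. Since $N_{e_0}=0$,
Proposition \ref{Pres} gives $[\theta(X_0)]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The unipotent subgroup of $G$ with Lie algebra $\g_{\le-2}$ preserves
$\mathcal A$. The translates of $\mathcal S_e$ under this subgroup are
dense in $\mathcal A$, because $[\g_{\le-2},e]+\mf v=\g_{\le0}$. By Lemma
\ref{Lgood}, the generic point $X$ of $\mathcal S_e$ is therefore
conjugate under $G(k)$ to a good element. In particular, its
characteristic polynomial is separable. Conjugation by $G(k)$ does not
change $\theta$, so the conclusion of Proposition \ref{Pres} holds for
$X$.

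The fiber of $U(\g,e)$ at $X$ is $D=\Frac U(\g,e)$. Let $F$ be its
center. By (a) and (b), $F$ has degree $p^\rho$ over $k(\mathcal S_e)$.
Also, $D$ has degree $p^{N_e}$ over $F$, and its class is $\beta(X,\mu)$
for the tautological $F$-valued character $\mu$.

As $p$ is odd, Propositions \ref{Pres} and \ref{Pclass} show that this
class equals $[\sum_{i=1}^{N_e}a_i\,db_i]$ for some $a_i,b_i\in F$.
Central simple algebras with the same class and the same degree are
isomorphic. Hence
\[ D\cong(a_1,b_1)\otimes_F\dots\otimes_F(a_{N_e},b_{N_e}), \]
and the generators of the factors are the required Weyl pairs.
\end{proof}

\end{document}
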